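\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\La}{{\Lambda}}
\newcommand{\De}{{\Delta}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\TX}{{\widetilde X}}
\newcommand{\tp}{{\widetilde p}}
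\newcommand{\NI}{{\noindent}}
\newcommand{\MS}{{\medskip}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Obstructions to enlarging the Hamiltonian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff proved that the flux homomorphism of a closed symplectic manifold $(M,\om)$ extends to a crossed homomorphism on the full symplectomorphism group once $H^1(M;\R)$ is divided by the classes with values in the rational period group of $\om$. She identified the obstruction to an extension without this division, and left open whether it is ever nonzero. We show that it can take every value that her theorem allows. In each dimension $2n\ge 4$, for each $k\ge1$ and each nonzero finitely generated group $\Pp\subset\R$, there is a manifold with first Betti number $k$ and periods in $\Pp$ for which the fluxes of products of commutators of symplectomorphisms acting trivially on $H^1$ form a group commensurable with $H^1(M;\Pp)$. In particular this group can be dense. The symplectic classes are bounded, so the examples also answer a question of K\c edra, Kotschick and Morita. We give a further counterexample that is a projective surface. In the other direction, if $[\om]$ is bounded then flux extends to every group of components whose outer action on $\pi_1(M)$ is amenable.
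\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement of the problem}

Let $(M,\om)$ be a closed connected symplectic manifold, $\Symp$ its group of symplectomorphisms and $\Symp_0$ the identity component. The flux of a symplectic isotopy is the class in $H^1(M;\R)$ that assigns to a loop the area it sweeps out. The fluxes of closed isotopies form the flux group $\Ga$, which Ono~\cite{Ono} proved to be discrete, and there is an exact sequence
$$
1\to\Ham\to\Symp_0\stackrel{\Flux}\longrightarrow H^1(M;\R)/\Ga\to 0 .
$$
Suppose that $\La\supset\Ga$ is a $\Symp$-invariant subgroup of $H^1(M;\R)$. We say that {\bf Flux extends modulo $\La$} if its reduction modulo $\La$ is the restriction of a map $F:\Symp\to H^1(M;\R)/\La$ with
$$
F(gh)=F(h)+h^*F(g).
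$$
Such a map is called a crossed homomorphism. When $\La=\Ga$ we just say that Flux extends. In that case $\ker F$ enlarges $\Ham$ to a group that meets every component of $\Symp$ and contains no new element of $\Symp_0$.

Kotschick and Morita~\cite{KM} found that Flux extends when $[\om]$ is a multiple of $c_1$. K\c edra, Kotschick and Morita~\cite{KKM} generalized this to the case when $[\om]$ extends to the total space of every symplectic $M$-bundle. See also Gal--K\c edra~\cite{GK} for integral classes and Day~\cite{Day} for surfaces. The general theory is due to McDuff~\cite{Mc}. Let $\Pp_\om=[\om](H_2(M;\Z))$ be the period group and put $H_\Q=H^1(M;\Q\Pp_\om)$. She proved the following statements.\footnote{Numbers in references to \cite{Mc} are those of the arXiv version of November 2005.}

\begin{itemize}
\item Flux always extends modulo $H_\Q$ \cite[Prop.~2.3]{Mc}.
\item The obstruction to reducing the structural group of a bundle to the kernel of this extension is a class $\Oo^M\in H^2(B\Symp;H_\Q)$. It equals the Leray--Serre differential $d_2[\om]$ of the universal $M$-bundle. Flux extends exactly when $\Oo^M$ comes from $H^2(B\Symp;\Ga)$ \cite[Thm.~1.10]{Mc}.
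\end{itemize}

\NI
The main question left open in \cite{Mc} is whether the last condition always holds. We know of no earlier example in which it fails. Since $H_\Q$ is dense in $H^1(M;\R)$ while $\Ga$ is discrete, there is a large gap between what was proved and what was hoped for, and we ask more generally:
\begin{quote}{\it
how small can one take the subgroup $\La$ modulo which Flux extends?}
\end{quote}
Recall that $[\om]$ is {\bf bounded} if it is represented by a bounded singular cocycle. This forces $\Ga=0$ \cite[Thm.~13]{KKM}. The following special case of the problem was raised by K\c edra, Kotschick and Morita; see \cite[\S1.4]{Mc}.
\begin{quote}{\it
Must Flux extend if $[\om]$ is bounded?}
\end{quote}
We shall see that $H_\Q$ cannot in general be replaced by any smaller rational subspace, even when $[\om]$ is bounded.

\subsection{The size of the obstruction}

Write $\Symp_H$ for the kernel of the action of $\Symp$ on $H^1(M;\R)$. For a group $G$ with $\Symp_0\subset G\subset\Symp_H$ define
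$$
\De(G)=\bigl\{\text{fluxes of symplectic isotopies from the identity to an element of }[G,G]\bigr\},
$$
and set $\De=\De(\Symp_H)$. These are subgroups of $H^1(M;\R)$ containing $\Ga$. If Flux extends modulo $\La$ then $\De\subset\La$. The equality $\De=\Ga$ says that $[\Symp_H,\Symp_H]\cap\Symp_0=\Ham$, and the possibility that this always holds is discussed in \cite[Rem.~1.14]{Mc}.

McDuff's results imply that a multiple of $\De$ lies in $H^1(M;\Pp_\om)$; see Lemma~\ref{le:upper}. Our main theorem shows that this bound is attained. Two subgroups are called commensurable if their intersection has finite index in each, and $(M,\om)$ is called symplectically hyperbolic if the lift of $\om$ to the universal cover has a bounded primitive.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k\ge1$, and let $\Pp$ be a nonzero finitely generated subgroup of $\R$. There is a closed connected symplectic $2n$-manifold $(M,\om)$ with the following properties.
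\smallskip

\NI{\rm (i)} $b_1(M)=k$ and $\Pp_\om\subset\Pp$. The class $[\om]$ is bounded and $(M,\om)$ is symplectically hyperbolic. In particular $\Ga=0$.
\smallskip

\NI{\rm (ii)} $\De$ is commensurable with $H^1(M;\Pp)$. Moreover there is a group $\Symp_0\subset G_0\subset\Symp_H$, with $G_0/\Symp_0$ finitely generated, such that $\De(G)$ is commensurable with $H^1(M;\Pp)$ whenever $G\cap G_0$ has finite index in $G_0$.
\smallskip

\NI{\rm (iii)} $H_\Q=H^1(M;\Q\Pp)$, and evaluation of the obstruction class
$$
\Oo^M: H_2(B\Symp_H;\Q)\to H_\Q
$$
is surjective.
\end{theorem}

Taking $\Pp=\Z$ gives examples with $[\om]$ integral. The restriction $n\ge2$ is necessary, since Flux extends for all closed surfaces~\cite{KM}.

A {\bf closed connection form} on a symplectic bundle is a closed $2$-form that restricts to the given form on each fiber. Following \cite[Def.~1.2]{Mc}, a subgroup $\Hh\subset\Symp$ has the {\bf modified extension property} if the bundles that carry such a form are precisely those whose structural group reduces to $\Hh$ over a finite cover of the base. Question~1.5 of \cite{Mc} asks when there is such a group with $\Hh\cap\Symp_0=\Ham$.

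\begin{cor}\label{cor:main}
Let $(M,\om)$ be as in Theorem~\ref{thm:main}.
\smallskip

\NI{\rm (i)} If Flux extends modulo $\La$, then $\La$ contains a subgroup of finite index in $H^1(M;\Pp)$. Thus Flux does not extend, and $H_\Q$ is the smallest rational subspace modulo which it extends.
\smallskip

\NI{\rm (ii)} If $\Pp$ has rank at least $2$, then Flux does not extend modulo any proper closed subgroup, and the closure of $[\Symp_H,\Symp_H]$ contains $\Symp_0$.
\smallskip

\NI{\rm (iii)} Although $\Ga=0$, there is a symplectic $M$-bundle over a closed surface that has no closed connection form over any finite cover of the base.
\smallskip

\NI{\rm (iv)} No subgroup $\Hh$ with $\Hh\cap\Symp_0=\Ham$ has the modified extension property.
\end{cor}

Part (ii) may be contrasted with Ono's theorem. The fluxes of closed isotopies always form a discrete group, but the fluxes of products of commutators need not.

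\subsection{Further results and remarks}

If one only wants an example in which Flux does not extend, and allows $\Ga\ne0$, there is a much simpler one. It is even K\"ahler.

\begin{prop}\label{prop:kahler}
There is a smooth projective surface with a K\"ahler form and two holomorphic isometries $u,v\in\Symp_H$ such that $[u,v]\in\Symp_0\smallsetminus\Ham$. Hence Flux does not extend for this surface.
\end{prop}

Next suppose that $(M,\om)$ is {\bf atoroidal}, that is, $\om$ has zero integral over every map $\T^2\to M$. This holds when $[\om]$ is bounded, and it implies $\Ga=0$. McDuff~\cite[Prop.~1.18]{Mc} extended Flux in this case to the subgroup of $\Symp$ with trivial image in $\Out(\pi_1M)$. By Theorem~\ref{thm:main} some hypothesis on the image is needed, but a much weaker one is enough.

\begin{prop}\label{prop:amen}
Let $(M,\om)$ be atoroidal, let $G$ be a subgroup of $\Symp$ containing $\Symp_0$, and let $\overline G$ be its image in $\Out(\pi_1M)$. Then Flux extends to a crossed homomorphism $G\to H^1(M;\R)$ in each of the following cases:
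\smallskip

\NI{\rm (i)} $\overline G$ is finite or virtually free;
\smallskip

\NI{\rm (ii)} $[\om]$ is bounded and $\overline G$ is amenable.
\end{prop}

\begin{rmk}\rm {\bf (The construction and its sources.)}
We start from an algebraic family of surfaces, each containing disjoint curves $Z_0,\dots,Z_k$ that lie over moving points $p_0,\dots,p_k$ of a complex ball quotient $X$. We remove neighborhoods of the curves and join the resulting boundary components by a single fixed surface bundle. This creates $k$ classes in $H^1$. As the parameter runs over a $2$-cycle, the points $p_i$ sweep out different areas in $X$, and the differences are the components of $d_2[\om]$. Suitable $2$-cycles exist because we measure area in $X$ with a class that is not algebraic. Such a class survives when the singular members of the family are discarded.

Several ingredients are well known. The gluing is a form of Gompf's symplectic sum~\cite{Gom}, and the symplectic form comes from Thurston's argument~\cite{Th}. Nonseparating sums appear in an example of Etnyre described in~\cite{ABW}. Commutator relations for boundary twists are used to prescribe self-intersections of sections in~\cite{BKM}. Other symplectically hyperbolic manifolds were obtained by pulling back bounded classes in~\cite{Ked}.
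\end{rmk}

The method of computing $\De$ is explained in \S\ref{sec:comm}. Theorem~\ref{thm:main} and its corollary are proved in \S\ref{sec:constr}, and the two propositions in \S\ref{sec:further}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutators and connection forms}\label{sec:comm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first record the upper bounds for $\De$.

\begin{lemma}\label{le:upper}
{\rm (i)} If Flux modulo $\La$ extends to a crossed homomorphism on a group containing $G$, where $\Symp_0\subset G\subset\Symp_H$, then $\De(G)\subset\La$.
\smallskip

\NI{\rm (ii)} If $e\ge1$ annihilates the torsion of $H_1(M;\Z)$, then $e\De\subset H^1(M;\Pp_\om)$.
\end{lemma}

\begin{proof}
On $G$ the crossed homomorphism is a homomorphism to an abelian group, so it kills $[G,G]$. This proves (i).

By \cite[Prop.~2.3]{Mc} there is a crossed homomorphism
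$$
\Symp\to\Hom\bigl(H_1(M;\Z),\R/\Pp_\om\bigr)
$$
that is given on $\Symp_0$ by the flux. The group $\Symp_H$ acts trivially on $eH_1(M;\Z)$. Restriction to this subgroup therefore gives a homomorphism $\Symp_H\to\Hom(eH_1(M;\Z),\R/\Pp_\om)$, which must kill commutators. This proves (ii).
\end{proof}

Lower bounds will come from bundles with a connection form whose exterior derivative is known. The link between $d_2[\om]$ and the flux of a product of commutators is that of \cite[Lemmas~3.5 and 3.8]{Mc}. We prove the version that we need.

Let $\pi:P\to B$ be a smooth bundle with closed connected fibers over a compact connected manifold, possibly with boundary. Let $\Om$ be a $2$-form on $P$ that is nondegenerate on the fibers and satisfies
\begin{equation}\label{eq:dOm}
d\Om=\sum_{i=1}^k\pi^*\nu_i\wedge\xi_i ,
\end{equation}
where the $\nu_i$ are closed $2$-forms on $B$ and the $\xi_i$ are closed $1$-forms on $P$. Let $M$ be the fiber over a base point and put $\om=\Om|_M$. This form is closed by \eqref{eq:dOm}. Assume that the classes $[\xi_i|_M]$ span $H^1(M;\R)$, and define
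\begin{equation}\label{eq:o}
o:H_2(B;\Z)\to H^1(M;\R),\qquad o(A)=\sum_{i=1}^k\nu_i(A)\,[\xi_i|_M].
\end{equation}
The $\Om$-orthogonal complements of the fibers form a connection on $P$.

\begin{lemma}\label{le:flux}
{\rm (i)} This connection has holonomy in $\Symp_H$, and $d_2[\om]=\pm o$.
\smallskip

\NI{\rm (ii)} Let $G_0$ be the group generated by $\Symp_0$ and the holonomy. If $\Symp_0\subset G\subset\Symp_H$ and $G\cap G_0$ has finite index $j$ in $G_0$, then $j\,o(A)\in\De(G)$ for all $A\in H_2(B;\Z)$.
\end{lemma}

\begin{proof}
Over a path in $B$ the right side of \eqref{eq:dOm} vanishes. The pullback of $\Om$ is then closed and its kernel is the horizontal direction, so parallel transport is symplectic (cf.~\cite{GLSW}). The holonomy acts trivially on $H^1(M;\R)$ because all these classes extend to $P$. In the de Rham model of the Leray--Serre spectral sequence, $d_2[\om]$ is represented by $d\Om$, which has filtration degree two. Thus $d_2[\om]=\pm\sum[\nu_i]\otimes[\xi_i|_M]$, which proves (i).

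The group $G\cap G_0$ determines a connected $j$-fold cover of $B$ over which the holonomy lies in $G$. By transfer, $jA$ lifts to this cover. So it suffices to prove (ii) when $G_0\subset G$ and $j=1$.

Represent $A$ by a based map of a closed connected oriented surface $\Si$. The $2$-cell of $\Si$ gives a smooth family of based loops $\gamma_s$ in $B$, $s\in[0,1]$, such that $\gamma_0$ is constant, $\gamma_1$ is a product of commutators of based loops, and the square $(s,t)\mapsto\gamma_s(t)$ represents $A$. Let $h_s$ be the holonomy of $\gamma_s$. This is a symplectic isotopy from the identity to $h_1\in[G,G]$.

Given a loop $\ell:S^1\to M$, let $\Phi(s,t,r)\in P$ be the parallel transport of $\ell(r)$ along $\gamma_s|_{[0,t]}$. Apply Stokes' theorem to $\Phi^*\Om$ on $[0,1]^2\times S^1$. This form vanishes on the faces $s=0,1$, since $\p_t\Phi$ is horizontal and $\p_r\Phi$ is vertical. It vanishes on the face $t=0$, where $\Phi$ does not depend on $s$. Its integral over the face $t=1$ is the flux of $\{h_s\}$ through $\ell$. On the other hand, $\pi\circ\Phi$ does not depend on $r$, and all the loops $\Phi(s,t,\cdot)$ are homotopic to $\ell$ in $P$. Integrating first in $r$, we get
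$$
\int\Phi^*d\Om=\sum_i\nu_i(A)\int_\ell\xi_i=o(A)(\ell).
$$
Hence $\{h_s\}$ has flux $\pm o(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bundles with large obstruction class}\label{sec:constr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $k$ and $\Pp$, and a positive number $c\in\Pp$. We prepare a surface bundle in \S\ref{ss:W} and a family of algebraic surfaces in \S\ref{ss:family}. They are glued together in \S\ref{ss:glue}.

\subsection{A surface bundle with boundary}\label{ss:W}

\begin{lemma}\label{le:W}
Given $d\ge1$, there is $h_0$ with the following property. Let $Z$ be a closed connected oriented surface of genus at least $h_0$ and $N\to Z$ a Hermitian line bundle of degree $-d$. Then there is a bundle $f:W\to Z$, whose fiber is a compact connected oriented surface, such that:
\smallskip

\NI{\rm (i)} $\p W$ has $k+1$ components $\p_0W,\dots,\p_kW$. They have disjoint collars, each identified over $Z$ with $\{v\in N:1\le|v|\le4\}$ by an orientation preserving diffeomorphism that takes $\p_iW$ to $\{|v|=4\}$.
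\smallskip

\NI{\rm (ii)} The restriction $H^1(W;\R)\to H^1(\p W;\R)$ is injective.
\end{lemma}

\begin{proof}
Let $S$ have genus $3$ and $k+1$ boundary circles, with collars identified with the annulus $\{1\le|v|\le4\}\subset\C$. Let $\Mod(S)$ be its mapping class group relative to the collars. This group is finitely generated~\cite{FM} and perfect~\cite[Thm.~5.1]{Kor}.

Let $t\in\Mod(S)$ be the product of the $k+1$ boundary twists. Write $t^{\pm d}$ as a product of commutators, where the sign will be chosen in a moment. Append the commutators $[u,1]$, with $u$ running over a finite generating set, and any number of commutators $[1,1]$. For every $Z$ of sufficiently large genus this defines an $S$-bundle over the complement of a disc in $Z$, with trivialized collars. Its monodromy group is all of $\Mod(S)$, and its boundary monodromy is $t^{\pm d}$.

A representative of $t^{\pm d}$ is joined to the identity by an isotopy that acts on each collar by rotations, through $d$ full turns in the same sense. Use this isotopy to extend the bundle over the disc. Each collar then forms an annulus bundle over $Z$ with structural group $S^1$, and for one choice of the sign all of these have Euler number $-d$. This gives (i).

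Let $\alpha\in H^1(W;\R)$. Its restriction to $S$ is invariant under the Dehn twist about any nonseparating curve $a$. Since the twist acts on homology by $x\mapsto x\pm(x\cdot a)a$, we get $\alpha(a)=0$. These curves span $H_1(S;\R)$, so $\alpha|_S=0$ and $\alpha$ is pulled back from $Z$. By the Gysin sequence $H^1(Z;\R)$ injects into $H^1(\p_0W;\R)$. This gives (ii).
\end{proof}

\subsection{A family of algebraic surfaces}\label{ss:family}

We use the following theorem of Rogawski~\cite[Thm.~15.3.1]{Rog}. Consider the unitary group of a division algebra of degree three over a CM field with an involution of the second kind, having signature $(2,1)$ at one real place and definite at the others. Then the quotient of the complex $2$-ball by any torsion free congruence subgroup has first Betti number zero.

These quotients $X$ are smooth projective surfaces of negative curvature. The number $\chi(\Oo_X)=c_2(X)/3$ is positive and multiplicative in covers. So $p_g(X)=\chi(\Oo_X)-1$ becomes arbitrarily large as the level increases. Choose $X$ with
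$$
b_1(X)=0,\qquad 2p_g(X)\ge\operatorname{rank}\Pp ,
$$
and let $L$ be the $(k+1)$st power of a very ample line bundle on $X$. Then the sections of $L$ separate any $k+1$ distinct points, and $L\cdot L\ge k+1$.

Let $T\subset H_2(X;\Z)$ consist of the classes on which the first Chern class of every algebraic line bundle vanishes. It is a direct summand of rank at least $2p_g(X)$. Hence there is a homomorphism $H_2(X;\Z)\to\Pp$ that maps $T$ onto $\Pp$. Represent it by a closed $2$-form, and add a large integer multiple of a K\"ahler form in the class $c\,c_1(L)$. This does not change the values on $T$. We obtain a closed $2$-form $\theta$ that tames the complex structure of $X$ and satisfies
\begin{equation}\label{eq:theta}
\theta\bigl(H_2(X;\Z)\bigr)=\theta(T)=\Pp .
\end{equation}

Since $\pi_1(X)$ is infinite and residually finite, there is a connected Galois cover $\TX\to X$ whose group $K$ has finite order $d>1$. By Riemann's existence theorem there are connected Galois branched covers $\psi:Z\to\C P^1$ with group $K$ and arbitrarily many branch points. Choose one of genus at least $\max(2,h_0)$, where $h_0$ is given by Lemma~\ref{le:W}, and put
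$$
N=\psi^*\Oo(-1),\qquad V=(\TX\times Z)/K .
$$
The diagonal action is free, so $V$ is a smooth projective threefold. It has projections $q:V\to X$ and $\overline\psi:V\to\C P^1$, and
$$
H^1(V;\R)=H^1(X;\R)\oplus H^1(\C P^1;\R)=0 .
$$
The map $(q,\overline\psi)$ is finite, so $q^*L\otimes\overline\psi^*\Oo(1)$ is ample.

Let $\om_Z$ be a $K$-invariant positive area form on $Z$ of total area $cd$. The form $\theta+\om_Z$ on $\TX\times Z$ descends to a closed form $\om_V$ that tames the complex structure of $V$.

\begin{lemma}\label{le:V}
The periods of $\om_V$ lie in $\Pp$, its class is bounded, and its lift to the universal cover has a bounded primitive.
\end{lemma}

\begin{proof}
We have $[\om_V]=q^*[\theta]+c\,\overline\psi^*c_1(\Oo(1))$, because the two sides agree on the finite cover $\TX\times Z$. This gives the first claim. On a closed negatively curved manifold every closed $2$-form has a bounded class \cite[\S1.2]{Gr1}, and its lift to the universal cover has a bounded primitive \cite[0.1.B]{Gr2}. Both properties are preserved by sums and by pullbacks between closed manifolds. Both also descend from finite covers, the first by transfer. Apply this to $\TX$ and $Z$.
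\end{proof}

Let $t_0,t_1$ be the homogeneous coordinates of $\C P^1$. A pair $s=(s_0,s_1)$ of sections of $L$ gives a section $t_0s_0+t_1s_1$ of $q^*L\otimes\overline\psi^*\Oo(1)$. Call $s$ {\bf regular} if this section is transverse to zero. This is a Zariski open condition. If $s$ is regular, the zero set $Y_s\subset V$ is a smooth surface. By the Lefschetz hyperplane theorem it is connected and $\pi_1(Y_s)\cong\pi_1(V)$. In particular $b_1(Y_s)=0$.

Let $E$ be the variety of tuples $(p_0,\dots,p_k,e_0,\dots,e_k,s)$ in which the $p_i$ are distinct points of $X$, $e_i\in L_{p_i}$, and $s_0,s_1$ vanish at every $p_i$. By the choice of $L$, this is an algebraic vector bundle over the space of configurations of $k+1$ distinct ordered points. Let $U\subset E$ be the Zariski open set where $s$ is regular and all $e_i\ne0$.

\begin{lemma}\label{le:U}
$U$ is nonempty and connected, and the image of
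$$
(p_{0*},\dots,p_{k*}):H_2(U;\Q)\to H_2(X;\Q)^{k+1}
$$
contains $(T\otimes\Q)^{k+1}$.
\end{lemma}

\begin{proof}
Take a general pencil $s$. By Bertini's theorem its generators meet transversally in $L\cdot L\ge k+1$ base points, and $t_0s_0+t_1s_1$ is transverse to zero on $X$ for all but finitely many $[t_0:t_1]$. After a linear change of $s_0,s_1$, none of these exceptional values is a branch value of $\psi$.

Let $(x,z)\in\TX\times Z$ be a zero of $t_0s_0+t_1s_1$ at which the derivative along $\TX$ vanishes. Then $x$ does not lie over a base point and $\psi(z)$ is exceptional. So $\psi$ is a local isomorphism at $z$, and the derivative along $Z$ is nonzero. Thus $s$ is regular. Choosing the $p_i$ among the base points shows that $U\ne\emptyset$. It is connected because $E$ is irreducible.

Now suppose that $a_0,\dots,a_k\in H^2(X;\Q)$ and that $\sum p_i^*a_i$ vanishes on $U$. The kernel of $H^2(E;\Q)\to H^2(U;\Q)$ is spanned by the classes of the components of $E\smallsetminus U$ of codimension one. These are Chern classes of algebraic line bundles on $E$. Since $E$ is a vector bundle over an open subset of the smooth variety $X^{k+1}$, every such line bundle is pulled back from $X^{k+1}$. The complement of this open subset has complex codimension two, so $H^2(X^{k+1};\Q)\to H^2(E;\Q)$ is injective.

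Therefore $\sum p_i^*a_i$, as a class on $X^{k+1}$, is a rational combination of Chern classes of algebraic line bundles. Restricting to the factors, we see that the same is true of each $a_i$. Hence each $a_i$ vanishes on $T$. The lemma follows by duality.
\end{proof}

Let $\widetilde U$ be a component of the finite cover of $U$ obtained by choosing lifts $\tp_i\in\TX$ of the points $p_i$. Then $H_2(\widetilde U;\Q)\to H_2(U;\Q)$ is onto. As $T$ is finitely generated, we may choose a compact connected submanifold with boundary $B\subset\widetilde U$ of codimension zero, and an integer $m\ge1$, so that
\begin{equation}\label{eq:B}
(p_{0*},\dots,p_{k*})\,H_2(B;\Z)\;\supset\; m\,T^{k+1}.
\end{equation}
Write $Y_b$ for the surface determined by $b\in B$. By regularity,
$$
Q=\{(b,y)\in B\times V: y\in Y_b\}\to B
$$
is a smooth bundle. Each $Y_b$ contains the disjoint curves $Z_i=q^{-1}(p_i)$, which we parametrize by $z\mapsto[\tp_i,z]$, $z\in Z$.

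\begin{lemma}\label{le:normal}
The normal bundle of $Z_i$ in $Y_b$ is isomorphic to $N$, by an isomorphism that depends smoothly on $b$. In particular $Z_i\cdot Z_i=-d$.
\end{lemma}

\begin{proof}
The map $dq$ identifies the normal bundle of $Z_i$ in $V$ with $Z\times T_{p_i}X$. Along $Z_i$ the derivative of the defining section of $Y_b$ is $t_0\,ds_0+t_1\,ds_1$. By regularity this is nonzero for every $[t_0:t_1]$. So if we trivialize $L_{p_i}$ by $e_i$, the map $(ds_0,ds_1):T_{p_i}X\to\C^2$ is an isomorphism. It takes the normal line of $Z_i$ in $Y_b$ at $z$ to the line spanned by $(-t_1,t_0)$, where $[t_0:t_1]=\psi(z)$. These lines form a copy of $\psi^*\Oo(-1)$ that does not depend on $b$.
\end{proof}

\subsection{The gluing}\label{ss:glue}

\NI{\bf Proof of Theorem~\ref{thm:main}.}
The first four steps construct a bundle with fibers of dimension four.
\MS

\NI{\bf Step 1:} {\it The bundle $P\to B$.}\smallskip

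Use the exponential maps of the surfaces $Y_b$ together with Lemma~\ref{le:normal}. After rescaling a Hermitian metric on $N$, we get $k+1$ disjoint embeddings
$$
B\times\{v\in N:|v|\le4\}\hookrightarrow Q
$$
over $B$. They give tubular neighborhoods of the curves $Z_i$ and preserve the complex orientations of the fibers. We call their images the tubes.

Let $f:W\to Z$ be given by Lemma~\ref{le:W}. Remove the sets $\{|v|<1\}$ from the tubes. Then attach $B\times W$, identifying $B$ times the $i$th collar of $W$ with the part $\{1\le|v|\le4\}$ of the $i$th tube. The result is a smooth bundle $\pi:P\to B$ with closed connected oriented fibers, which contains $B\times W$. Let $M$ be the fiber over a base point. For $1\le r\le4$ let $W_r\subset W$ be the compact set obtained by deleting the parts $\{|v|>r\}$ of the collars.

For $1\le i\le k$ choose a smooth function $\tau_i:W\to[0,1]$ that equals $1$ on the $i$th collar and is supported in a small neighborhood of it. We take the supports disjoint from each other and from the $0$th collar. The form $d\tau_i$ on $B\times W$ extends by zero to a closed $1$-form $\xi_i$ on $P$.
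\MS

\NI{\bf Step 2:} {\it The classes $[\xi_i|_M]$ are integral and form a basis of $H^1(M;\R)$.}\smallskip

Let $Y$ be the fiber of $Q$ over the base point and let $Y^\circ$ be the complement of the open tubes in $Y$. Then $Y^\circ$ is connected, and $M=Y^\circ\cup_{\p W}W$. With real coefficients there is an exact sequence
$$
0=H^1(Y)\to H^1(Y^\circ)\to H^2(Y,Y^\circ)\to H^2(Y).
$$
The last map takes the Thom classes of the $Z_i$ to their Poincar\'e duals. These are independent, because the curves are disjoint and have nonzero self-intersection. Hence $H^1(Y^\circ)=0$, and
$$
H^1(M)\cong H^1(M,Y^\circ)\cong H^1(W,\p W).
$$
By Lemma~\ref{le:W}(ii) the last group is the cokernel of $H^0(W)\to H^0(\p W)$. It has a basis given by the characteristic functions of $\p_1W,\dots,\p_kW$, and these correspond to the integral classes $[d\tau_i]$.
\MS

\NI{\bf Step 3:} {\it The connection form.}\smallskip

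Choose a smooth function $\rho$ on $[0,4]$ such that $\rho=0$ on $[0,2]$, $\rho'>0$ on $(2,4]$ and $\rho(r)=r$ near $4$. Let $\kappa:Q\to Q$ be the identity outside the tubes and be given in the tubes by $v\mapsto\rho(|v|)\,v/|v|$. Thus $\kappa$ collapses the set $\{|v|\le2\}$ of the $i$th tube onto $B\times Z_i$. On the rest of each fiber it is an orientation preserving diffeomorphism onto $Y_b\smallsetminus\bigcup Z_i$.

Let $\overline\kappa:Q\to V$ be the composite of $\kappa$ with the projection to $V$. On the part $\{1\le|v|\le2\}$ of the $i$th tube we have
\begin{equation}\label{eq:kappa}
\overline\kappa(b,v)=[\tp_i(b),f(v)],\qquad \overline\kappa^*\om_V=f^*\om_Z+\pi^*p_i^*\theta .
\end{equation}
Put $\nu_i=p_i^*\theta-p_0^*\theta$, a closed $2$-form on $B$. By \eqref{eq:kappa}, the formulas
$$
\Om_1=\begin{cases}
\overline\kappa^*\om_V & \text{on } P\smallsetminus(B\times W_1),\\[2pt]
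f^*\om_Z+\pi^*p_0^*\theta+\sum_{i=1}^k\tau_i\,\pi^*\nu_i & \text{on } B\times W_2
\end{cases}
$$
agree on the overlap. They define a smooth $2$-form on $P$ with $d\Om_1=\sum\pi^*\nu_i\wedge\xi_i$.

Let $\eta$ be the restriction of $\Om_1$ to the fibers of $\pi$. Since $\om_V$ tames the complex structure, $\eta^2>0$ outside $B\times W_2$. On $B\times W_2$ we have $\eta=f^*\om_Z$, so $\eta^2=0$ there. We correct this by an exact form.

The fiber $S$ of $f$ has nonempty boundary, so it has an exact positive area form. Pull back a primitive by local trivializations of $f$, and patch using a partition of unity on $Z$. This gives a $1$-form on $W$ whose differential is positive on every fiber of $f$. Cut it off outside $W_3$ to obtain a $1$-form $\lambda$ that vanishes near $\p W$. Pull $\lambda$ back to $B\times W$, extend it by zero to $P$, and set
$$
\Om=\Om_1+\eps\,d\lambda .
$$
On the fibers of $\pi$,
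\begin{equation}\label{eq:square}
\Om^2=\eta^2+2\eps\,\eta\wedge d\lambda+\eps^2(d\lambda)^2 .
\end{equation}
Regard these terms as functions on $P$ by dividing by a fiberwise volume form. On the compact set $B\times W_2$ we have $\eta\wedge d\lambda=f^*\om_Z\wedge d\lambda>0$. So $\eta\wedge d\lambda>\delta$ on an open neighborhood of this set, for some $\delta>0$. As $\eta^2\ge0$, the expression \eqref{eq:square} is at least $2\eps\delta-C\eps^2$ on this neighborhood, for a constant $C$. On the compact complement of the neighborhood $\eta^2$ has a positive lower bound.

Therefore $\Om$ is nondegenerate on all fibers when $\eps>0$ is small. It satisfies \eqref{eq:dOm}. Put $\om=\Om|_M$.
\MS

\NI{\bf Step 4:} {\it $(M,\om)$ satisfies {\rm (i)}.}\smallskip

For $1\le i\le k$ choose a smooth path $c_i:[0,1]\to\TX$ from $\tp_0$ to $\tp_i$ that is constant near its ends. Define $x:W\to\TX$ to be $c_i\circ\tau_i$ on the support of $\tau_i$ and $\tp_0$ elsewhere. The derivative of $x$ has rank at most one, so $x^*\theta=0$.

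Define $g:M\to V$ by $g=\overline\kappa$ outside $W_1$ and $g(w)=[x(w),f(w)]$ on $W_2$. By \eqref{eq:kappa} this is a well defined smooth map, and
$$
\om=g^*\om_V+\eps\,d\lambda .
$$
So (i) follows from Lemma~\ref{le:V} and Step~2.
\MS

\NI{\bf Step 5:} {\it Higher dimensions.}\smallskip

Pull back the $K$-cover $\TX\times Z\to V$ by $\overline\kappa$. Formula \eqref{eq:kappa} provides a section of this cover over the part $\{1\le|v|\le2\}$ of each tube. We may therefore extend it by the trivial cover of $B\times W_2$ to a $K$-cover $\widetilde P\to P$. The induced cover $\widetilde M$ of $M$ is connected, because $\pi_1(Y\smallsetminus\bigcup Z_i)\to\pi_1(V)\to K$ is onto.

For $n>2$ replace $P$ and $M$ by
$$
P'=(\widetilde P\times Z^{n-2})/K,\qquad M'=(\widetilde M\times Z^{n-2})/K,
$$
where $K$ acts diagonally. Replace $\Om$ by the form $\Om'$ induced by the sum of $\Om$ and one copy of $\om_Z$ for each new factor. Then $\Om'$ is nondegenerate on the fibers and satisfies \eqref{eq:dOm}, with the same $\nu_i$ and the pullbacks of the $\xi_i$. Since $H^1(Z;\R)^K=0$, the projection $M'\to M$ induces an isomorphism on real $H^1$. So Step~2 holds for $M'$.

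The symplectic class of $M'$ is the pullback of $[\om]$ plus $c$ times a sum of integral classes pulled back from $Z/K=\C P^1$. Hence its periods lie in $\Pp$. The remaining claims in (i) may be checked on $\widetilde M\times Z^{n-2}$, where they follow as in Lemma~\ref{le:V}. We now drop the primes.
\MS

\NI{\bf Step 6:} {\it Proof of {\rm (ii)} and {\rm (iii)}.}\smallskip

By Steps 2 and 3, Lemma~\ref{le:flux} applies to $P\to B$. Let $A_1,\dots,A_k\in T$. By \eqref{eq:B} there is $A\in H_2(B;\Z)$ with $p_{0*}A=0$ and $p_{i*}A=mA_i$ for $i\ge1$. For this class \eqref{eq:o} reads
$$
o(A)=m\sum_{i=1}^k\theta(A_i)\,[\xi_i|_M].
$$
By \eqref{eq:theta}, the image of $o$ therefore contains $m\bigoplus_i\Pp\,[\xi_i|_M]$. By Step~2 this is a subgroup of finite index in $H^1(M;\Pp)$.

Take $G_0$ as in Lemma~\ref{le:flux}. The group $G_0/\Symp_0$ is a quotient of $\pi_1(B)$, so it is finitely generated. If $G\cap G_0$ has finite index $j$ in $G_0$, then Lemmas~\ref{le:flux} and \ref{le:upper} give
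$$
jm\bigoplus_{i=1}^k\Pp\,[\xi_i|_M]\;\subset\;\De(G)\;\subset\;\tfrac1e\,H^1(M;\Pp).
$$
The group on the left has finite index in the group on the right. This proves (ii).

The bundle $P$ is classified by a map $B\to B\Symp_H$. By \cite[Thm.~1.10(i)]{Mc} and Lemma~\ref{le:flux}(i), the class $\Oo^M$ pulls back under this map to $\pm o$. So the image of $\Oo^M$ on $H_2(B\Symp_H;\Q)$ contains $H^1(M;\Q\Pp)$. This image lies in $H_\Q$, and $H_\Q\subset H^1(M;\Q\Pp)$ because $\Pp_\om\subset\Pp$. Hence all three spaces are equal, which proves (iii).
\QED

\NI{\bf Proof of Corollary~\ref{cor:main}.}
Part (i) follows from Lemma~\ref{le:upper}(i), Theorem~\ref{thm:main}, and the fact that Flux always extends modulo $H_\Q$.

If $\Pp$ has rank at least $2$, every subgroup of finite index in $H^1(M;\Pp)$ is dense in $H^1(M;\R)$. This gives the first claim in (ii). The group $[\Symp_H,\Symp_H]$ contains the perfect group $\Ham$~\cite{Ban}, so it contains $\Flux^{-1}(\De)$. The map $\Flux:\Symp_0\to H^1(M;\R)$ has a continuous section, given by the time one flows of the vector fields $\om$-dual to harmonic $1$-forms. Since $\De$ is dense, $\Flux^{-1}(\De)$ is dense in $\Symp_0$. This proves (ii).

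For (iii), pull $P$ back to a closed oriented surface representing a class $A$ with $o(A)\ne0$. Then $d_2[\om]\ne0$ over this surface and over all its finite covers, so $[\om]$ does not extend to any of the total spaces.

Finally suppose that $\Hh$ is as in (iv) and has the modified extension property. By \cite[Prop.~1.3]{Mc}, every finitely generated subgroup of $\pi_0(\Symp)$ has a subgroup of finite index that lies in the image of $\Hh$. So $G=G_0\cap(\Hh\cdot\Symp_0)$ has finite index in $G_0$. By \cite[Prop.~1.8(ii)]{Mc}, Flux extends to a crossed homomorphism on $\Hh\cdot\Symp_0$. Lemma~\ref{le:upper}(i) now gives $\De(G)=0$, contradicting Theorem~\ref{thm:main}(ii).
\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further considerations}\label{sec:further}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The K\"ahler case}\mbox{}\smallskip

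\NI{\bf Proof of Proposition~\ref{prop:kahler}.}
Let $C$ be the genus two curve $w^2=z^5-z$ with its hyperbolic area form, and let $\iota(z,w)=(z,-w)$. The formulas
$$
u(z,w)=(-z,\,iw),\qquad v(z,w)=(1/z,\,iw/z^3)
$$
define automorphisms of $C$ that commute with $\iota$. We have $uv(z,w)=(-1/z,-w/z^3)$ and $vu(z,w)=(-1/z,w/z^3)$. Hence $[u,v]=\iota$.

Give $\T^2=\C/(\Z+i\Z)$ the form $dx\wedge dy$, and let $\sigma$ be translation by $1/2$. The involution $\sigma\times\iota$ acts freely, so
$$
M=(\T^2\times C)/(\sigma\times\iota)
$$
is a smooth projective surface, and the product form descends to a K\"ahler form on it. Since $\iota$ acts on $H^1(C;\R)$ by $-1$, the classes $[dx],[dy]$ form a basis of $H^1(M;\R)$. Thus $u$ and $v$, acting on the second factor, induce holomorphic isometries of $M$ that lie in $\Symp_H$.

Their commutator is induced by ${\rm id}\times\iota$, and so also by $\sigma\times{\rm id}$. It is the endpoint of the symplectic isotopy $x\mapsto x+t/2$, whose flux is $\pm\frac12[dy]$. It remains to see that $\frac12[dy]\notin\Ga$.

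A loop in $\Symp_0(M)$ lifts to an isotopy of $\T^2\times C$ from the identity to a deck transformation. As $\sigma\times\iota$ acts nontrivially on cohomology, the lift is again a loop. Its flux through a circle in $\T^2\times\{pt\}$ is the area of a torus in $\T^2\times C$. This area is an integer, because every map from a torus to $C$ has degree zero. Therefore $\Ga\subset\Z[dx]+\Z[dy]$, and $[u,v]\notin\Ham$.
\QED

The element of $\De/\Ga$ found here has order two. We have not been able to decide the following.

\begin{question}
Is $\De/\Ga$ finite for every closed K\"ahler manifold?
\end{question}

\subsection{The atoroidal case}\mbox{}\smallskip

\NI{\bf Proof of Proposition~\ref{prop:amen}.}
Write $\pi_1=\pi_1(M,x_0)$. As in \cite[\S4.3]{Mc}, let $S\pi_1$ be the group of based loops modulo based homotopies of zero area. An atoroidal form vanishes on spheres, so there is a central extension
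\begin{equation}\label{eq:central}
0\to\R\to S\pi_1\to\pi_1\to1 .
\end{equation}
Its class in $H^2(\pi_1;\R)$ pulls back to $\pm[\om]$. Let $\Ee$ be the group of automorphisms of $S\pi_1$ that fix $\R$ pointwise, modulo inner automorphisms.

The kernel of $\Ee\to\Out(\pi_1)$ is represented by the automorphisms $x\mapsto x\cdot\alpha(x)$ with $\alpha\in\Hom(\pi_1,\R)=H^1(M;\R)$. Suppose that one of these is conjugation by $y$. Then $y$ has central image in $\pi_1$, and $\alpha(x)=[y,x]$ is the area of a torus, so $\alpha=0$. Thus the kernel is exactly $H^1(M;\R)$.

Given $g\in\Symp$ and a path $a$ from $x_0$ to $g(x_0)$, the rule $\ell\mapsto a*g\ell*a^{-1}$ is an automorphism of $S\pi_1$. Changing $a$ changes it by an inner automorphism, so we get a homomorphism $\Symp\to\Ee$. If $g$ is the endpoint of an isotopy $g_t$ from the identity, we may take $a(t)=g_t(x_0)$. The isotopy then gives a based homotopy from $\ell$ to $a*g\ell*a^{-1}$ whose area is the flux through $\ell$. So, up to sign, the restriction of our homomorphism to $\Symp_0$ is $\Flux$.

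The image $\Ee_G$ of $G$ therefore fits into an exact sequence
\begin{equation}\label{eq:EG}
0\to H^1(M;\R)\to\Ee_G\to\overline G\to1 .
\end{equation}
It suffices to split this sequence. Indeed, the preimage in $G$ of a complement to $H^1(M;\R)$ meets every component of $G$ and meets $\Symp_0$ in $\Ham$. Flux then extends to $G$ by \cite[Prop.~1.8(ii)]{Mc}.

In case (i), the group $\overline G$ has no second cohomology with coefficients in any real representation, by transfer to a free subgroup of finite index. So \eqref{eq:EG} splits.

Consider case (ii). The map $M\to B\pi_1$ induces an isomorphism on bounded cohomology \cite[\S3.1]{Gr1} and an injection on ordinary $H^2$. So the class of \eqref{eq:central} is bounded. A section with bounded cocycle gives a quasimorphism $S\pi_1\to\R$ that is the identity on $\R$, and we may take it to be homogeneous. Let $D$ be its defect. Let $\Kk$ be the nonempty set of all homogeneous quasimorphisms $\phi$ on $S\pi_1$ that have defect at most $D$ and are the identity on $\R$.

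Homogeneous quasimorphisms are invariant under conjugation, so $\Ee_G$ acts on $\Kk$. They are also additive on commuting elements, so $H^1(M;\R)$ acts freely, by the translations $\phi\mapsto\phi\pm\alpha$. Choose $x_1,\dots,x_l\in S\pi_1$ that project to a basis of $H_1(M;\Q)$. Each orbit of $H^1(M;\R)$ meets the set
$$
\Kk_0=\{\phi\in\Kk:\phi(x_1)=\dots=\phi(x_l)=0\}
$$
in exactly one point. This set is convex, and closed in the topology of pointwise convergence.

Every $x\in S\pi_1$ has a positive power that is a product of elements $x_i^{\pm1}$, commutators, and an element of $\R$. Since $|\phi|\le D$ on commutators, $\phi(x)$ is bounded as $\phi$ ranges over $\Kk_0$. Hence $\Kk_0$ is compact.

The group $\overline G$ acts on $\Kk/H^1(M;\R)\cong\Kk_0$. An element acts by composing $\phi$ with an automorphism and then subtracting the homomorphism that has the same values at the $x_i$. These maps are continuous and affine, so the amenable group $\overline G$ has a fixed point $\phi\in\Kk_0$. The stabilizer of $\phi$ in $\Ee_G$ maps onto $\overline G$ and meets $H^1(M;\R)$ trivially. It therefore splits \eqref{eq:EG}.
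\QED

\end{document}
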